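# A short proof that the balancing flow converges to the Calabi flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine proved that the balancing flows of the projective embeddings of a polarised manifold converge to the Calabi flow for as long as the latter exists. He also proved that any smooth limit of these flows is a Calabi flow. We give short proofs of both theorems. The only Bergman kernel asymptotics we use is the classical expansion on the diagonal. We obtain convergence of all space and time derivatives, at rate $O(1/k)$.

## 1. Introduction

### 1.1 The two flows

Let $X$ be a compact connected complex manifold of dimension $n$, and put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $(L,h)$ be a Hermitian holomorphic line bundle whose curvature form $\omega=-dd^c\log|e|_h^2$ is Kähler; here $e$ is a local holomorphic frame. We write $|\cdot|$ for the norm induced by $h$ on $L^k$.

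A smooth real function $\psi$ is a *Kähler potential* if $\omega_\psi=\omega+dd^c\psi>0$. We then set $\Delta_\psi=\operatorname{tr}_{\omega_\psi}dd^c$. We normalise the scalar curvature of a Kähler form $\alpha\in c_1(L)$ by
$$S(\alpha)=\tfrac12\operatorname{tr}_\alpha \operatorname{Ric}(\alpha),\qquad \operatorname{Ric}(\alpha)=-dd^c\log\det\alpha .$$
Its mean $\bar S$ does not depend on $\alpha$. The **Calabi flow** is
$$\partial_t\omega(t)=dd^cS(\omega(t)),\qquad \omega(0)=\omega.$$
Equivalently, $\omega(t)=\omega_{\phi(t)}$, where
$$\dot\phi=S(\omega_\phi)-\bar S,\qquad \phi(0)=0. \tag{1}$$

Throughout, $k$ is large and $N=\dim H^0(X,L^k)=O(k^n)$. A basis $s=(s_1,\dots,s_N)^{\mathsf T}$ of $H^0(X,L^k)$ gives an embedding $\iota\colon X\to\mathbb{CP}^{N-1}$. Put
$$\phi_k=\frac1k\log\sum_i|s_i|^2,\qquad \omega_k=\omega_{\phi_k}=\frac1k\iota^*\omega_{\rm FS},$$
$$P=\frac{ss^*}{s^*s},\qquad \bar\mu=\int_XP\,\frac{(k\omega_k)^n}{n!}.$$
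Here $P$ is the rank-one projection matrix defined by $\iota$, computed in any local frame. The average eigenvalue of $\bar\mu$ is
$$\lambda=\frac1N\int_X\frac{(k\omega)^n}{n!}.$$
The **balancing flow** is
$$\dot s=-\tfrac12As,\qquad A=k^2(\bar\mu-\lambda I), \tag{2}$$
with $s(0)$ orthonormal for $\int_X|\cdot|^2(k\omega)^n/n!$. For fixed $k$ the matrix $A$ is bounded, so the flow exists for all time. From now on $\phi_k,\omega_k,P,\bar\mu$ refer to $s(t)$.

In Fine's conventions [F], both the scalar curvature and the velocity of $\phi_k$ are $2\pi$ times ours. His two flows are therefore (1) and (2), each run $2\pi$ times faster.

### 1.2 Results

Write $X_T=X\times[0,T]$, where $T>0$.

**Theorem A.** *Suppose that the Calabi flow (1) has a smooth solution $\phi$ on $X_T$. Then for every $r$,*
$$\|\phi_k-\phi\|_{C^r(X_T)}\le C_r/k .$$
*In particular, $\omega_k(t)\to\omega(t)$ and $\partial_t\omega_k(t)\to\partial_t\omega(t)$ in $C^\infty(X)$, uniformly for $t\in[0,T]$.*

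**Theorem B.** *Fix $t\geq 0$, and suppose that $\omega_k(t)$ converges in $C^\infty$ to a Kähler form $\omega(t)$. Then*
$$\dot\phi_k(t)\to S(\omega(t))-\bar S\quad\text{in }L^1(X).$$
*Consequently, if $\omega_k(t)\to\omega(t)$ in $C^\infty$ for each $t\in[0,T]$, with Kähler limits, and the convergence is $C^1$ in $t$, then $\omega(t)$ is a Calabi flow starting at $\omega$.*

### 1.3 Previous work and what is new

Fine proved Theorem A with convergence that is $C^\infty$ in space and $C^1$ in time [F, Theorem 5]. He also proved the second assertion of Theorem B [F, Theorem 4]. These are the parabolic analogues of Donaldson's theorems on balanced metrics [D1].

I know of no other proof of these results. The adaptations to other flows by Cao–Keller [CK], Keller–Seyyedali [KS] and Dervan–Keller [DK] follow Fine's scheme. Like [F], they rely on Liu and Ma's asymptotics [LM] for an integral operator $Q_k$, which come from the off-diagonal expansion of the Bergman kernel.

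We keep two ideas from [F] and give full proofs of both. One is that the balancing flow does not increase distances; the underlying convexity is due to Zhang [Zh] and Paul [Pa]. The other is to correct the Calabi flow by powers of $1/k$, following [D1]. A similar device in numerical analysis goes back to Strang [St]. The rest of Fine's argument is replaced as follows.

| Task | In [F] | Here |
|---|---|---|
| Bound the error of an approximate solution | Heat kernel asymptotics of $Q_k$ | The trivial inequality (7) |
| Pass from distance to $C^r$ norms | The ten lemmas and propositions of §§4–5 | Lemma 3 and interpolation |
| Convergence of time derivatives | Theorem 9, using $Q_k$ and the Liu–Ma appendix | The same interpolation |
| Identify a limit of balancing flows | Theorem 9 again | The algebraic identity (12) |

The main new observation is that the balancing flow is a *polynomial* system in $(\phi_k,P)$. Together with Cauchy's estimates, this bounds every space-time derivative of $\phi_k$ by some power of $k$. It is then enough to compare the two flows in the sup norm, which is elementary. The second new ingredient is identity (12).

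Small-scale Cauchy estimates were used for balanced metrics by Seyyedali [Se]. Interpolating between polynomial bounds and rapid $C^0$ decay is familiar from Colombeau's theory of generalised functions [GKOS, §1.2].

## 2. Preliminaries

For a Hermitian form $H$ on $H^0(X,L^k)$ write $H(\sigma)=H(\sigma,\sigma)$. Following [D2], for a Kähler potential $\psi$ and a positive form $H$ define
$$\operatorname{Hilb}(\psi)(\sigma)=\int_X|\sigma|^2e^{-k\psi}\frac{(k\omega_\psi)^n}{n!},\qquad \operatorname{FS}(H)=\frac1k\log\sum_i|\sigma_i|^2,$$
where $(\sigma_i)$ is any $H$-orthonormal basis.

The *Bergman function* is $b_k(\psi)=e^{-k\psi}\sum|\sigma_i|^2$, where $(\sigma_i)$ is orthonormal for $\operatorname{Hilb}(\psi)$. It depends only on $\omega_\psi$, and
$$\operatorname{FS}(\operatorname{Hilb}(\psi))=\psi+k^{-1}\log b_k(\psi). \tag{3}$$

### 2.1 Quoted results

We quote three classical facts. The first two are also inputs to [F].

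**(I) The diagonal Bergman expansion** (Tian, Catlin, Zelditch, Lu; see [D1, Proposition 6] or [MM, §4.1]). There are universal polynomials $\beta_1=S,\beta_2,\dots$ in the curvature and its covariant derivatives such that, for every $m$,
$$\Big\|b_k(\psi)-1-\sum_{j=1}^mk^{-j}\beta_j(\omega_\psi)\Big\|_{C^2(X)}\le C_mk^{-m-1}.$$
The constant is uniform when $\omega_\psi$ ranges over a $C^\infty$-compact set of Kähler forms.

**(II) Linear parabolic equations** (see [HP, §7] or [MaM, §2]). Let $\phi(t)$, $0\le t\le T$, be a smooth path of Kähler potentials. Let $\mathcal L=\frac12\Delta_{\phi}^2+(\text{lower order terms})$ be a linear differential operator in the space variables, with coefficients smooth on $X_T$. For every $g\in C^\infty(X_T)$ there is $\eta\in C^\infty(X_T)$ with $\dot\eta+\mathcal L\eta=g$ and $\eta(0)=0$.

**(III) The Landau–Kolmogorov inequality.** For $u\in C^\infty(X_T)$,
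$$\|u\|_{C^r}^2\le C_r\|u\|_{C^0}\|u\|_{C^{2r}}.$$
See [Hö, Theorem A.5], applied to products of closed coordinate balls with $[0,T]$.

The mean of $b_k(\psi)$ with respect to $\omega_\psi^n$ is $1/\lambda$, and $N$ is a polynomial in $k$. So by (I), $\lambda$ is the value at $\varepsilon=1/k$ of a rational function
$$\lambda(\varepsilon)=1-\bar S\varepsilon+O(\varepsilon^2). \tag{4}$$

### 2.2 The flow on inner products

Let $H_k(t)$ be the inner product for which $s(t)$ is orthonormal. Then $\phi_k=\operatorname{FS}(H_k)$, and $\bar\mu$ is the Gram matrix of $\operatorname{Hilb}(\phi_k)$ in the basis $s$. Differentiating $H_k(s_i,s_j)=\delta_{ij}$ gives $\dot H_k(s_i,s_j)=A_{ij}$. Hence $H_k(0)=\operatorname{Hilb}(0)$ and
$$\dot H_k=Y(H_k),\qquad\text{where}\quad Y(H):=k^2\big(\operatorname{Hilb}(\operatorname{FS}(H))-\lambda H\big). \tag{5}$$

The vector field $Y$ is explicit at a point $G=\operatorname{Hilb}(\psi)$. For a real function $f$ put
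$$G[f](\sigma)=\int_Xf\,|\sigma|^2e^{-k\psi}\frac{(k\omega_\psi)^n}{n!}.$$
By (3),
$$Y(G)=k^2\,G[w-\lambda],\qquad w=\frac{\big(\omega_\psi+k^{-1}dd^c\log b_k(\psi)\big)^n}{b_k(\psi)\,\omega_\psi^n}. \tag{6}$$
The only estimate we need for these forms is
$$|G[f](\sigma)|\le \sup|f|\cdot G(\sigma). \tag{7}$$

## 3. Stability

Given positive forms $H,G$, choose an $H$-orthonormal basis $(\sigma_i)$ with $G(\sigma_i,\sigma_j)=e^{-a_i}\delta_{ij}$. Set
$$d(H,G)=\Big(\sum_i a_i^2\Big)^{1/2}.$$
Since $\operatorname{FS}(G)=k^{-1}\log\sum e^{a_i}|\sigma_i|^2$, we have
$$\sup_X|\operatorname{FS}(H)-\operatorname{FS}(G)|\le k^{-1}\max_i|a_i|\le k^{-1}d(H,G). \tag{8}$$

**Lemma 1.** *Let $H(t),G(t)$ be smooth paths of positive forms. Suppose that $\dot H=Y(H)$, and that $|(\dot G-Y(G))(\sigma)|\le\delta\,G(\sigma)$ for all $\sigma$ and $t$. Then for $t\ge0$,*
$$d(H(t),G(t))\le d(H(0),G(0))+\sqrt N\,\delta\, t .$$

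*Proof.* The function $d^2=\operatorname{tr}\big[(\log (G^{-1}H))^2\big]$ is smooth in $t$. Fix a time and choose $\sigma_i,a_i$ as above. The rule $\frac{d}{dt}\operatorname{tr}f(M)=\operatorname{tr}(f'(M)\dot M)$ gives
$$\frac12\frac{d}{dt}d^2=\sum_ia_i\left(\frac{\dot H(\sigma_i)}{H(\sigma_i)}-\frac{\dot G(\sigma_i)}{G(\sigma_i)}\right).$$
For $0\le\tau\le1$, with primes denoting $\partial_\tau$, put
$$u=\log\sum_ie^{\tau a_i}|\sigma_i|^2,\qquad \Omega=k\omega+dd^cu,\qquad J(\tau)=\int_Xu'\,\frac{\Omega^n}{n!}.$$
Then $u'=\sum a_ie^{\tau a_i-u}|\sigma_i|^2$. Also, $u/k$ equals $\operatorname{FS}(H)$ at $\tau=0$ and $\operatorname{FS}(G)$ at $\tau=1$. Substitute the definition of $Y$ into the formula for $\frac{d}{dt}d^2$. The terms containing $\lambda$ cancel, leaving
$$\frac12\frac{d}{dt}d^2\le k^2\big(J(0)-J(1)\big)+\delta\sum_i|a_i|.$$

We claim that $J$ is nondecreasing. Write $\Omega=\frac{i}{2\pi}\Omega_{j\bar l}\,dz^j\wedge d\bar z^l$, which is a Kähler form. Integration by parts gives
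$$J'=\int_X\big(u''+u'\operatorname{tr}_\Omega dd^cu'\big)\frac{\Omega^n}{n!}=\int_X\big(u''-\Omega^{j\bar l}\,\partial_ju'\,\partial_{\bar l}u'\big)\frac{\Omega^n}{n!}.$$
Locally write $\sigma_i=f_i\,e^{\otimes k}$. The function $(z,\zeta)\mapsto\log\sum|\exp(a_i\zeta)f_i(z)|^2$ is plurisubharmonic. With $\tau=\zeta+\bar\zeta$, its complex Hessian is
$$\begin{pmatrix}\Omega_{j\bar l}&\partial_ju'\\ \partial_{\bar l}u'&u''\end{pmatrix}\ge0 .$$
The last integrand is the Schur complement of the block $(\Omega_{j\bar l})$, so it is nonnegative. This proves the claim.

Thus $\frac12\frac{d}{dt}d^2\le\sqrt N\delta\,d$. For every $c>0$ it follows that $\frac{d}{dt}\sqrt{d^2+c}\le\sqrt N\delta$. Integrate and let $c\to0$. ∎

## 4. Proof of Theorem A

In this section $\phi$ is the given solution of (1).

### 4.1 Approximation in the sup norm

**Lemma 2.** *For each $m\ge1$ there is a family of functions $\Phi_\varepsilon$ on $X_T$, $0\le\varepsilon\le\varepsilon_0$, jointly smooth in $(\varepsilon,x,t)$, such that $\Phi_0=\phi$ and*
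$$\|\phi_k-\Phi_{1/k}\|_{C^0(X_T)}\le C_mk^{n/2-m}.$$

*Proof.* For a path $\psi(t)$ of Kähler potentials and small $\varepsilon$, define
$$B(\varepsilon,\psi)=1+\sum_{j=1}^m\varepsilon^j\beta_j(\omega_\psi),\qquad W(\varepsilon,\psi)=\frac{(\omega_\psi+\varepsilon\,dd^c\log B)^n}{B\,\omega_\psi^n},$$
$$F(\varepsilon,\psi)=\dot\psi-\varepsilon\Delta_\psi\dot\psi+\frac{W(\varepsilon,\psi)-\lambda(\varepsilon)}{\varepsilon}.$$
The path $G=\operatorname{Hilb}(\psi)$ has velocity $\dot G=G[-k\dot\psi+\Delta_\psi\dot\psi]$. So by (6),
$$\dot G-Y(G)=-k\,G\big[F(1/k,\psi)+k\big(w-W(1/k,\psi)\big)\big]. \tag{9}$$

We now choose $\psi$ to make $F$ small. We have $W=1-\varepsilon S(\omega_\psi)+O(\varepsilon^2)$. With (4), this shows that $F$ is a smooth function of $\varepsilon$, $x$ and finitely many derivatives of $\psi$, including at $\varepsilon=0$, and that
$$F(0,\psi)=\dot\psi-S(\omega_\psi)+\bar S .$$
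Hence $F(0,\phi)=0$. The linearisation of $F(0,\cdot)$ at $\phi$ is $\partial_t+\mathcal L$, where
$$\mathcal L\eta=\tfrac12\Delta_\phi^2\eta+\tfrac12\langle\operatorname{Ric}(\omega_\phi),dd^c\eta\rangle_{\omega_\phi}.$$

Start with $\psi_\varepsilon=\phi$, for which $F(\varepsilon,\psi_\varepsilon)=O(\varepsilon)$. Suppose inductively that $F(\varepsilon,\psi_\varepsilon)=\varepsilon^jg+O(\varepsilon^{j+1})$, with $j\ge1$ and $g\in C^\infty(X_T)$. Taylor's formula gives
$$F(\varepsilon,\psi_\varepsilon+\varepsilon^j\eta)=\varepsilon^j(g+\dot\eta+\mathcal L\eta)+O(\varepsilon^{j+1}).$$
By (II) we can choose $\eta$, vanishing at $t=0$, so that the bracket is zero. After $m-1$ steps we obtain
$$\psi_\varepsilon=\phi+\sum_{j=1}^{m-1}\varepsilon^j\eta_j,\qquad \psi_\varepsilon|_{t=0}=0,\qquad \sup_{X_T}|F(\varepsilon,\psi_\varepsilon)|=O(\varepsilon^m).$$

For small $\varepsilon_0$, the forms $\omega_{\psi_\varepsilon(t)}$ with $(\varepsilon,t)\in[0,\varepsilon_0]\times[0,T]$ make up a compact set of Kähler forms. Take $\psi=\psi_{1/k}$ in (9). By (I), $w-W=O(k^{-m-1})$ uniformly on $X_T$. So by (7), Lemma 1 applies to $H_k$ and $G$ with $\delta=Ck^{1-m}$. Since $G(0)=H_k(0)$, Lemma 1 and (8) give
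$$\|\phi_k-\operatorname{FS}(G)\|_{C^0(X_T)}\le k^{-1}\sqrt N\,\delta\,T\le Ck^{n/2-m}.$$
Finally, set $\Phi_\varepsilon=\psi_\varepsilon+\varepsilon\log B(\varepsilon,\psi_\varepsilon)$. By (3) and (I), $\operatorname{FS}(G)=\Phi_{1/k}+O(k^{-m-2})$ uniformly on $X_T$. ∎

Taking $m\ge n/2+1$ gives in particular
$$\|\phi_k-\phi\|_{C^0(X_T)}\le C/k. \tag{10}$$

### 4.2 Polynomial bounds on all derivatives

**Lemma 3.** *For every $r$ there is $\ell\ge0$ such that $\|\phi_k\|_{C^r(X_T)}=O(k^\ell)$.*

*Proof. Space derivatives.* Cover $X$ by finitely many coordinate balls, each relatively compact in a chart on which $L$ has a holomorphic frame $e$. Write $\chi=-\log|e|^2$ and $s=f\,e^{\otimes k}$. Then $f$ is holomorphic with values in $\mathbb C^N$, and
$$\log|f|^2=k(\phi_k+\chi).$$
The function $\phi+\chi$ is locally Lipschitz, uniformly in $t$. So by (10), $\log|f|^2$ has bounded oscillation on the ball of radius $1/k$ about any point $z_0$ of a coordinate ball. Therefore the holomorphic map
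$$\tilde f(\zeta)=\frac{f(z_0+\zeta/k)}{|f(z_0)|},\qquad|\zeta|<1,$$
is bounded independently of $k$, $z_0$ and $t$.

Cauchy's integral formula now bounds each derivative of $\tilde f$ at $0$, with a constant independent of $N$. Since $|\tilde f(0)|=1$, each derivative at $0$ of $\log|\tilde f|^2$ and of $\tilde f\tilde f^*/|\tilde f|^2$ is bounded as well. (We use the operator norm on matrices.) Scaling back, the space derivatives of order $q$ of $\phi_k$ and $P$ are $O(k^q)$, uniformly on $X_T$.

*Time derivatives.* By (2), $\partial_t(ff^*)=-\frac12(Aff^*+ff^*A)$. Thus $(\phi_k,P)$ satisfies the closed polynomial system
$$\begin{gathered}
\dot\phi_k=-k^{-1}\operatorname{tr}(AP),\qquad \dot P=-\tfrac12(AP+PA)+\operatorname{tr}(AP)\,P,\\
A=k^2\Big(\int_XP\,\frac{(k\omega+k\,dd^c\phi_k)^n}{n!}-\lambda I\Big).
\end{gathered} \tag{11}$$

We show by induction on $j$ that each derivative of $\phi_k$ and $P$, of order at most $j$ in time and of any order in space, is bounded by a power of $k$. The case $j=0$ has just been proved.

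Assume the statement for $j$. The second line of (11) bounds $A,\partial_tA,\dots,\partial_t^jA$ by powers of $k$. Now differentiate the first line $j$ times in $t$ and any number of times in space. Every factor on the right is bounded by a power of $k$, and a trace costs at most a factor $N=O(k^n)$. This proves the statement for $j+1$. ∎

### 4.3 Conclusion

Fix $r$. By Lemma 3, $\|\phi_k\|_{C^{2r}(X_T)}=O(k^\ell)$ for some $\ell\ge0$. With this $\ell$ fixed, apply Lemma 2 with $m\ge n/2+\ell+2$. The functions $\Phi_{1/k}$ are bounded in $C^{2r}(X_T)$, so (III) gives
$$\|\phi_k-\Phi_{1/k}\|_{C^r(X_T)}^2\le C\,k^{n/2-m}\,k^{\ell}\le Ck^{-2}.$$
Since $\Phi_\varepsilon$ is smooth in $(\varepsilon,x,t)$ and $\Phi_0=\phi$, we also have $\|\Phi_{1/k}-\phi\|_{C^r(X_T)}\le C/k$. Theorem A follows. ∎

## 5. Proof of Theorem B

This section uses only §§2–3, and does not assume that the Calabi flow exists.

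**A bound on the speed.** In the basis $s(t)$, the Gram matrix of $H_k(t+\tau)$ is $I+\tau A(t)+O(\tau^2)$. Hence
$$\lim_{\tau\downarrow0}\tau^{-1}d\big(H_k(t),H_k(t+\tau)\big)=\big(\operatorname{tr}A(t)^2\big)^{1/2}.$$
Lemma 1, with $G(t)=H_k(t+\tau)$ and $\delta=0$, therefore gives $\operatorname{tr}A(t)^2\le\operatorname{tr}A(0)^2$.

At $t=0$, formula (6) applies with $\psi=0$, and $w-\lambda=O(1/k)$ by (I) and (4). So by (7), the eigenvalues of $A(0)$ are $O(k)$. It follows that the eigenvalues $\lambda_1,\dots,\lambda_N>0$ of $\bar\mu(t)$ satisfy
$$\sum_i(\lambda_i-\lambda)^2=k^{-4}\operatorname{tr}A(t)^2\le Ck^{n-2}.$$

**An identity for the velocity.** At the given time $t$, make a unitary change of basis so that $\bar\mu$ is diagonal. Put $p_i=P_{ii}=|s_i|^2e^{-k\phi_k}$. The sections $s_i/\sqrt{\lambda_i}$ are orthonormal for $\operatorname{Hilb}(\phi_k)$. Thus
$$\sum_ip_i=1,\qquad \int_Xp_i\,\frac{(k\omega_k)^n}{n!}=\lambda_i,\qquad b_k(\phi_k)=\sum_i\frac{p_i}{\lambda_i}.$$
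By (2), $\dot\phi_k=k\sum_i(\lambda-\lambda_i)p_i$. Multiply the identity
$$\lambda-\lambda_i=\frac{\lambda^2}{\lambda_i}-\lambda-\frac{(\lambda_i-\lambda)^2}{\lambda_i}$$
by $kp_i$ and sum over $i$. This gives
$$\dot\phi_k=k\lambda\big(\lambda\,b_k(\phi_k)-1\big)-R_k,\qquad R_k=k\sum_i\frac{(\lambda_i-\lambda)^2}{\lambda_i}\,p_i\ \ge0. \tag{12}$$

**Passing to the limit.** The forms $\omega_k(t)$, together with their limit, make up a compact set of Kähler forms. By (I) and (4), the first term on the right of (12) is $S(\omega_k(t))-\bar S+O(1/k)$. It therefore converges uniformly to $S(\omega(t))-\bar S$.

For the second term, the bound on the speed gives
$$\int_XR_k\,\frac{\omega_k^n}{n!}=k^{1-n}\sum_i(\lambda_i-\lambda)^2\le \frac Ck .$$
Since $R_k\ge0$ and $\omega_k^n\ge c\,\omega^n$ with $c>0$ independent of $k$, we get $R_k\to0$ in $L^1$. This proves the first assertion.

It follows that $\partial_t\omega_k=dd^c\dot\phi_k\to dd^cS(\omega(t))$ as currents. If the convergence $\omega_k(t)\to\omega(t)$ is $C^1$ in $t$, the same sequence tends to $\partial_t\omega(t)$. Hence $\partial_t\omega(t)=dd^cS(\omega(t))$. Finally, by (3) and (I),
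$$\omega_k(0)=\omega+k^{-1}dd^c\log b_k(0)\to\omega,$$
so $\omega(0)=\omega$. ∎
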